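# Dark Solitons with Majorana Fermions beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that a dark soliton in a spin-orbit-coupled Fermi gas can carry two Majorana fermions (MFs). We establish such solitons in a number-conserving many-body problem. We prove that the dilute spin-orbit-coupled lattice gas in a strong Zeeman field, tuned near its two-atom binding threshold, converges to the Lieb-Liniger gas. In this limit we construct the soliton, its two noninteracting MFs and their wave functions. At large Luttinger parameter $K$, the soliton velocity equals the parity of the MFs times $1/\sqrt2$ of the sound velocity. The soliton with a real pair field therefore splits into a superposition of two moving ones. At finite coupling, the Bethe-ansatz soliton branch contains this doublet if and only if $K>4$.

---

A dark soliton in a Fermi superfluid is a defect across which the phase of the pair field jumps. Xu, Mao, Wu and Zhang [1] found numerically that spin-orbit (SO) coupling permits such a soliton at large spin imbalance, where it suppresses the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state. In the topological phase their soliton holds two MFs that overlap without splitting, and its density dip almost disappears.

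Later work treated soliton trains [2] and a second soliton branch [3], and found traveling Majorana solitons with a $\pi$ jump independent of velocity [4]. In the Andreev approximation, self-consistent solitons are known analytically, and their phase jump is tied to a fractional filling of the bound state [5,6]. All these results use the Bogoliubov-de Gennes (BdG) approximation, which is uncontrolled for a single one-dimensional gas. One would like to know whether the soliton and its MFs exist without it.

Number-conserving theories of MFs have concentrated on edges and phase boundaries [7]. The closest work on solitons is that of Girardeau and Wright [8], who obtained solitary waves of a spinless $p$-wave contact gas from its duality with bosons [9]. The pairing of that gas was analyzed in Ref. [10], and SO coupling is known to generate $p$-wave interactions [11]. We build on these ideas. They lead to a second question: how does the state of the two MFs affect the soliton that carries them?

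In this Letter we answer both questions for the lattice form of the Hamiltonian of Ref. [1], in a dilute and strongly polarized regime. We find the following.

(i) The gas has an exactly solvable limit, with no bound clusters and no FFLO oscillation.

(ii) In this limit there is a dark soliton with a $\tanh$ pair field and two noninteracting MFs, whose operators and wave functions are explicit.

(iii) The parity of the MFs fixes the direction in which the soliton moves. The density contrast is $1/2$, so the parity can be read from an image.

(iv) Quantum fluctuations remove the $\pi$ doublet from the soliton branch at a sharp threshold, $K=4$.

*System and Hamiltonian*: We consider

$$
\begin{aligned}
H=\sum_j\Big[&J\sum_\sigma(\psi_{j+1\sigma}-\psi_{j\sigma})^\dagger(\psi_{j+1\sigma}-\psi_{j\sigma})+2Vn_{j\uparrow}-Un_{j\uparrow}n_{j\downarrow}\\
&+\lambda\big(\psi^\dagger_{j+1\uparrow}\psi_{j\downarrow}-\psi^\dagger_{j\uparrow}\psi_{j+1\downarrow}+{\rm h.c.}\big)\Big].
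\end{aligned}\tag{1}
$$

Here $J>0$ is the hopping, $\lambda>0$ is the SO coupling $\propto-i\partial_x\sigma_y$, $V$ is the Zeeman field and $U$ is the attraction. The pair operator is $d_j=\psi_{j\uparrow}\psi_{j\downarrow}$, and the order parameter is $U\langle d_j\rangle$.

We put $x=aj$, so that $a\to0$ at fixed atom number $N$ dilutes the gas. Near its minimum the lower band is $J_*k^2$, with $J_*=J-2\lambda^2/V$. Including an optional trap, the rescaled Hamiltonian is

$$h_a=\frac{H}{J_*a^2}+\omega^2\sum_j(aj)^2n_j .$$

We compare it with the Lieb-Liniger Hamiltonian [12] of a Bose field $b$,

$$H_B=\int dx\,\big(\partial_xb^\dagger\partial_xb+\omega^2x^2b^\dagger b+c\,b^{\dagger2}b^2\big),\qquad c>0. \tag{2}$$

To compare states, take the all-$\downarrow$ amplitudes of a lattice state $\Psi_a$ at $j_1<\dots<j_N$ and divide them by $(N!\,a^N)^{1/2}$. We write $\Psi_a\to\Phi$ if the resulting step functions converge in $L^2$ to the boson wave function $\Phi$ on $x_1<\dots<x_N$, and $\|\Psi_a\|\to\|\Phi\|$.

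*Exactly solvable imbalanced gas*: Near $U=2V$, SO coupling converts two neighboring $\downarrow$ atoms resonantly into an on-site pair.

**Theorem 1.** Fix $J,\lambda,N$, and let $V$ exceed a constant $V_0(J,\lambda,N)$. The two-atom problem determines numbers

$$U_c=2V+4J-\frac{2\lambda^2}{J}+O(V^{-1}),\qquad \chi_0=\frac J\lambda+O(V^{-1}),$$

such that $H\ge0$ for $U\le U_c$. For $U=U_c-acJ_*/\chi_0^2$ and $a\to0$, the following hold.

(a) Every $\Phi$ of finite energy is a limit of lattice states $\Psi_a$ with converging energies, and then $e^{-ih_at}\Psi_a\to e^{-iH_Bt}\Phi$ for all $t$.

(b) In matrix elements between such states, for continuous compactly supported $f$,

$$\sum_jf(aj)\,n_j\to\int f\,b^\dagger b,\qquad \sum_jf(aj)\,d_j\to\chi_0\int f\,b^2. \tag{3}$$

(c) For $\omega>0$, or on a ring with odd $N$, the eigenvalues and eigenspaces of $h_a$ converge to those of $H_B$.

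The proof is in the Supplementary Materials. Two-atom scattering alone cannot give this result, because larger clusters might bind at the resonance. We exclude them with a sum-of-squares identity.

The limiting gas is fully polarized. Trapped boson ground states are positive functions, so by Eq. (3) the limiting pair amplitude $\langle N-2|d|N\rangle$ never changes sign. This excludes FFLO nodes for every $c>0$.

Equation (3) also shows that the pair phase is *twice* the phase of $b$. A pair-phase jump of $\pi$ can thus be made in two ways, by steps of $+\pi/2$ or $-\pi/2$ in $b$. These will be the two parity states of the MFs.

*Majorana fermions of the many-body soliton*: In the limit, the atom field is the Jordan-Wigner operator $\psi(x)=(-1)^{N_{<x}}b(x)$, where $N_{<x}$ counts the atoms to the left of $x$. Let $n$ be the background density. We choose the unit of length so that $cn=1$. The sound velocity at large $n$ is then $v_s=2$, and $K\simeq\pi n$.

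Take $2\le w<\ell$. Let $T(x)$ be the odd function $\tanh(x/\sqrt2)$, smoothly cut off on $w-1\le|x|\le w$ so that $T={\rm sgn}\,x$ outside the core $I=[-w,w]$. Let $\beta$ be a smooth real envelope that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For signs $s=(s_L,s_R)$, let $|s\rangle$ be the coherent state of $b$ with amplitude

$$\phi_s=\sqrt n\,\beta(x/\ell)\,(s_Rf_R+is_Lf_L),\qquad f_{R,L}=\tfrac12(1\pm T). \tag{4}$$

These states superpose atom numbers, but the Hamiltonian conserves $N$. After truncating the Poisson tail, Theorem 1 realizes them and their dynamics in model (1) to any accuracy.

With $p=s_Ls_R$, the pair field and density on the plateau $|x|\le\ell$ are

$$\langle b^2\rangle_s=n\Big[T+\frac{ip}{2}(1-T^2)\Big],\qquad \langle b^\dagger b\rangle_s=\frac n2(1+T^2). \tag{5}$$

All four states have the same density and the same asymptotic pair fields $\pm n$. A superposition with equal weights of $p=\pm1$ has the real pair field $nT(x)$, up to terms exponentially small in $n\ell$. This is the counterpart of the soliton of Ref. [1].

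Single-atom correlations decay exponentially, as expected in a paired fluid. For $x<y$,

$$\langle\psi^\dagger(x)\psi(y)\rangle_s=\bar\phi_s(x)\phi_s(y)\,e^{-2\int_x^y|\phi_s|^2}.$$

**Theorem 2.** There are Hermitian fermion operators $\gamma_1,\gamma_2$ localized in the core, and $\gamma_L,\gamma_R$ localized at the ends of the cloud, with the following properties. Up to errors exponentially small in $n$, they preserve the span of the states $|s\rangle$, and on this span

$$\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu},\qquad i\gamma_1\gamma_2|s\rangle=p|s\rangle,\qquad \langle s'|H_B|s\rangle=E_0\delta_{ss'}. \tag{6}$$

The last relation also holds in any external potential.

*Proof.* We follow the Ising form of Kitaev's chain [13]. Coherent states factorize over intervals. The core factors $|s\rangle_I$ have mutual overlaps at most $e^{-nw/2}$, since $\int_I|\phi_s-\phi_{s'}|^2\ge nw$ for $s\ne s'$. With $\bar s=(-s_L,s_R)$, define

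$$\gamma_1=(-1)^{N_{<-w}}\sum_sis_L\,|\bar s\rangle_I\langle s|_I,\qquad \gamma_2=(-1)^{N_{<-w}}\sum_ss_R\,|\bar s\rangle_I\langle s|_I .$$

Both sums are Hermitian. Both are odd under the number parity of $I$, which sends $s\to-s$. Hence $\gamma_{1,2}$ anticommute with $\psi(x)$ and $\psi^\dagger(x)$ for every $x\notin I$, so they are fermion operators localized in $I$.

The string reverses $\phi_s$ to the left of $I$. In terms of Pauli matrices acting on $s_L$ and $s_R$, we therefore have $\gamma_1=Y_L$ and $\gamma_2=X_LZ_R$.

The operators $Z_{L,R}$ are realized by $|+\rangle\langle+|-|-\rangle\langle-|$ on the left or right slope of the envelope. Set $\gamma_L=Z_L$ and $\gamma_R=i(-1)^NZ_R=X_LY_R$. The first two relations in Eq. (6) are now Pauli identities.

The diagonal energy depends only on $|\phi_s|$ and $|\phi_s'|$, which are independent of $s$. Off-diagonal elements contain the factor $|\langle s'|s\rangle|\le e^{-n\ell/2}$. ∎

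The last relation in Eq. (6) says that the two overlapping MFs have no interaction term $\propto i\gamma_1\gamma_2$.

Their wave functions follow from the exact coherent-state formula

$$\langle\bar s|\psi(x)|s\rangle=\phi_s(x)\exp\int dy\,\big[{\rm sgn}(y-x)\,\phi_s^2(y)-|\phi_s(y)|^2\big].$$

For $x$ in the core, the other matrix elements of $\psi(x)$ vanish as $\ell\to\infty$. Inserting Eq. (5), we find for $|x|\le w-1$ that the projected field is $u_1\gamma_1+u_2\gamma_2$, with

$$
\begin{aligned}
u_1&=\sqrt n\,G\,(f_L\cos\vartheta-f_R\sin\vartheta),& \vartheta&=\sqrt2\,n\tanh\frac x{\sqrt2},\\
u_2&=\sqrt n\,G\,(f_R\cos\vartheta+f_L\sin\vartheta),& G&=G_0\Big(\cosh\frac x{\sqrt2}\Big)^{-2\sqrt2n}.
\end{aligned}\tag{7}
$$

The amplitude $G_0=\exp[-n\int_0^\infty(1-T)^2dx]$ does not depend on the cloud size. It tends to $(e/4)^{\sqrt2n}$ as $w\to\infty$.

Near the center, $u_2\pm u_1$ behave as $e^{-nx^2/\sqrt2}\cos nx$ and $e^{-nx^2/\sqrt2}\sin nx$. Wave functions of this form, a Gaussian times a cosine or sine, were noted numerically in Ref. [1].

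*Motion of the soliton*: The four states are degenerate, but they are not stationary. Let $\omega=0$, and start from $\sum_sA_s|s\rangle$ with $\sum_s|A_s|^2=1$. Let $W_p$ be the total weight of parity $p$, and put

$$T_p(x,t)=\tanh\frac{x-\sqrt2\,pt}{\sqrt2}.$$

**Theorem 3.** Under the evolution $e^{-iH_Bt}$,

$$
\begin{aligned}
\langle b^\dagger b\rangle/n&\to\sum_pW_p\,\tfrac12(1+T_p^2),\\
\langle b^2\rangle/n&\to e^{-4it}\sum_pW_p\Big[T_p+\frac{ip}2(1-T_p^2)\Big].
\end{aligned}\tag{8}
$$

The limits are $n\to\infty$ and then $\ell,w\to\infty$. After integration against a fixed continuous compactly supported function, the error on any bounded time interval is at most $C_{\ell,w}n^{-1/2}+C(\ell^{-1/2}+e^{-\sqrt2w})$. In the same limit, a single measurement of the coarse-grained density gives the profile $n(1+T_p^2)/2$ with probability $W_p$.

The proof is in the Supplementary Materials. The result can be summarized as

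$$v=\frac{v_s}{\sqrt2}\;i\gamma_1\gamma_2 . \tag{9}$$

The soliton with a real pair field has $W_+=W_-$, so it is at rest only on average. It evolves into a superposition of a right-moving and a left-moving soliton.

*Threshold set by quantum fluctuations*: By Theorem 1(c), the limiting spectrum on a ring is given by the Bethe ansatz for every $c$. Its dark solitons are Lieb's hole excitations [12,14], with energy $E(P,\mu)$ in the thermodynamic limit and velocity $v=\partial_PE$.

We use the standard definitions of their particle number $N_d$ and phase step $\delta$ [14,15]. For $\hbar=1$ and mass $1/2$ these read

$$P=\tfrac12vN_d+n\delta,\qquad \partial_\mu E\big|_P=-N_d-v\,\delta\,\partial_\mu n. \tag{10}$$

By Eq. (3), the pair-phase jump is $2\delta$. The Luttinger parameter is $K=2\pi n/v_s$.

**Theorem 4.** As $P$ runs over $(0,2\pi n)$, the step $\delta$ increases strictly from $\pi/\sqrt K$ to $2\pi-\pi/\sqrt K$. Hence the branch contains solitons with pair-phase jump $\pi$ (mod $2\pi$) if and only if $K>4$. There are then exactly two, with equal energies, equal $N_d$ and opposite nonzero velocities.

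The endpoint values are familiar from mobile-impurity theory. The derivation is in the Supplementary Materials. The two solitons have steps $\pm\pi/2$ (mod $2\pi$), so they continue the parity doublet of Eq. (4) to finite coupling.

*Experimental signature of the MFs*: Model (1) describes Raman-coupled atoms in an optical lattice, with $U$ set by a Feshbach resonance. In the regime above, a soliton of either parity has density contrast $1/2$. Its position after a short wait measures $i\gamma_1\gamma_2$. If the two parities have equal weight, each image shows one dip, while the average image shows two separating dips of contrast $1/4$.

Single-atom spectroscopy is less suitable at large $K$. By Eq. (7), the weight of the MFs in the bare atom field falls as $(e/4)^{2\sqrt2n}$.

*Discussion*: Our results make no mean-field approximation, but they concern a definite regime. The gas is on a lattice, dilute and near resonance, and the required field $V_0$ depends on $N$ in our proof. We have not treated the continuum gas at the parameters of Refs. [1–4]. Theorem 4 concerns the hole branch and does not exclude transient defects for $K\le4$.

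Within this regime, the central prediction of Ref. [1], two noninteracting MFs in one dark soliton, holds for the many-body Hamiltonian. The flat density [1] and the velocity-independent phase jump [4] do not hold here. They therefore do not follow from the presence of MFs alone.

In conclusion, we derived an exactly solvable limit of the SO-coupled Fermi gas and constructed its Majorana solitons. Their parity determines their motion, and their presence on the soliton branch is decided by $K>4$.

## Supplementary Materials

*Proof of Theorem 1*: Constants may depend on $N,J,\lambda$. In steps 1–4 they do not depend on $V$. We write $D=\sum_jd_j^\dagger d_j$ and $\nu=2V+4J-U$, and keep $\nu$ bounded.

**1. Sum of squares.** Let $\mathsf P$ project onto configurations in which every site is empty ($0$), holds one $\downarrow$ atom, or holds the pair $|2\rangle=\psi_\downarrow^\dagger\psi_\uparrow^\dagger|0\rangle$. Let $\mathsf Q=1-\mathsf P$, and order creation operators by site.

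In $H_{\mathsf{PP}}$, a $\downarrow$ atom costs $2J$ and a pair costs $\nu$. The off-diagonal elements on a bond are

- $-J$ for ${\downarrow}0\leftrightarrow0{\downarrow}$,
- $-\lambda$ for ${\downarrow\downarrow}\leftrightarrow20$ and ${\downarrow\downarrow}\leftrightarrow02$,
- $+J$ for $2{\downarrow}\leftrightarrow{\downarrow}2$.

Assign half of each site energy to each adjacent bond. At $\nu_0=2\lambda^2/J$, the form of $H_{\mathsf{PP}}$ is the sum, over bonds and configurations of the other sites, of

$$
\begin{aligned}
&J|\Psi_{\downarrow0}-\Psi_{0\downarrow}|^2+J\big|\Psi_{\downarrow\downarrow}-\tfrac\lambda J\Psi_{20}\big|^2+J\big|\Psi_{\downarrow\downarrow}-\tfrac\lambda J\Psi_{02}\big|^2\\
&+J|\Psi_{2\downarrow}+\Psi_{\downarrow2}|^2+\tfrac{\lambda^2}J\big(|\Psi_{2\downarrow}|^2+|\Psi_{\downarrow2}|^2+2|\Psi_{22}|^2\big).
\end{aligned}\tag{S1}
$$

Label the $\mathsf P$ configurations by $\mathbf j=(j_1\le\dots\le j_N)$, with no three entries equal. Call two configurations neighbors if one coordinate differs by one. Define

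$$\rho(\mathbf j)=\min_i(j_{i+2}-j_i),$$

with $\rho=\infty$ for $N\le2$. For $\Psi=(J/\lambda)^DF$, the form (S1) is bounded above and below by positive multiples of

$$\mathcal D(F)=\sum_{\text{neighbors}}|F(\mathbf j)-F(\mathbf j')|^2+\sum_{\rho(\mathbf j)=1}|F(\mathbf j)|^2 .$$

For any $\kappa>0$, with $|\cdot|$ the $\ell^1$ distance,

$$\sum_{\mathbf j,\mathbf j'}e^{-|\mathbf j-\mathbf j'|}|F(\mathbf j)-F(\mathbf j')|^2+\sum_{\mathbf j}e^{-\kappa\rho(\mathbf j)}|F(\mathbf j)|^2\le C_\kappa\mathcal D(F). \tag{S2}$$

To see this, spread $j_i\to j_i+i$, moving the rightmost atom first. This takes a bounded number of steps and separates all atoms. It follows that $\mathbf j$ is joined to $\mathbf j'$ by a path of length at most $C(1+|\mathbf j-\mathbf j'|)$, and to the set $\rho=1$ by a path of length at most $C\rho(\mathbf j)$. Apply Cauchy-Schwarz along these paths. A given edge or endpoint is used polynomially often in the path length, and the exponential weights make the sums finite.

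**2. Eliminating $\mathsf Q$.** Every $\mathsf Q$ configuration contains an unpaired $\uparrow$ atom, so $H_{\mathsf{QQ}}\ge2V-C$. Define

$$A=H_{\mathsf{PP}}-H_{\mathsf{PQ}}H_{\mathsf{QQ}}^{-1}H_{\mathsf{QP}}.$$

Then

$$\langle\Psi,H\Psi\rangle=\langle\Psi_{\mathsf P},A\Psi_{\mathsf P}\rangle+\big\|H_{\mathsf{QQ}}^{1/2}\big(\Psi_{\mathsf Q}+H_{\mathsf{QQ}}^{-1}H_{\mathsf{QP}}\Psi_{\mathsf P}\big)\big\|^2. \tag{S3}$$

Expand $H_{\mathsf{QQ}}^{-1}$ about the Zeeman energy of the unpaired $\uparrow$ atoms. Each order costs $C/V$ and moves at most one atom by one site. For large $V$, the kernels of $H_{\mathsf{QQ}}^{-1}$ and $A-H_{\mathsf{PP}}$ are therefore bounded by $CV^{-1}e^{-2|\mathbf j-\mathbf j'|}$.

**3. Two atoms.** On functions $\chi(r)$ of $r=j_2-j_1$,

$$
(H_{\mathsf{PP}}\chi)(r)=\begin{cases}\nu\chi(0)-2\lambda\chi(1),&r=0,\\ 4J\chi(1)-2J\chi(2)-2\lambda\chi(0),&r=1,\\ 2J[2\chi(r)-\chi(r+1)-\chi(r-1)],&r\ge2.\end{cases}
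$$

At $\nu_0$ this vanishes for $\chi^0=(J/\lambda,1,1,\dots)$. We solve $A(\chi^0+\eta)=0$ for $(\eta,\nu)$, using the norm $\sup_re^r|\eta(r)|$.

At $V=\infty$ the linearization has a bounded inverse. The rows $r\ge2$ give $\eta(r\ge1)$ by two summations from infinity, row $1$ gives $\eta(0)$, and row $0$ gives $\nu-\nu_0$.

The correction $A-H_{\mathsf{PP}}$ and its $\nu$ derivative are $O(1/V)$ in this norm. This is also true of their action on $\chi^0$. Indeed, the spin-flip term annihilates a constant wave function, so $H_{\mathsf{QP}}\chi^0$ vanishes at large $r$.

The contraction principle now gives

$$\nu_c=\nu_0+O(1/V),\qquad \chi(r)=\chi^0(r)+O(e^{-r}/V).$$

This defines $U_c$ and $\chi_0=\chi(0)$. The full two-atom state $\hat\chi=\chi-H_{\mathsf{QQ}}^{-1}H_{\mathsf{QP}}\chi$ satisfies $H\hat\chi=0$, and its $\mathsf Q$ part decays exponentially in $r$. From now on $H_c$ and $A$ are taken at $U_c$.

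**4. Positivity for $N$ atoms.** Put

$$\Omega(\mathbf j)=\prod_i\chi(j_{i+1}-j_i),\qquad R=A\Omega .$$

The weight $\Omega$ is bounded above and away from zero. We claim that $|R(\mathbf j)|\le Ce^{-\kappa\rho(\mathbf j)}$ for some $\kappa>0$.

It suffices to consider large $\rho$. Cutting $\mathbf j$ at every gap of size at least $\rho/2$ leaves only single atoms and groups of two. Let $\Psi$ be the product of $\hat\chi$ for each group of two and the constant $\downarrow$ state for each single atom, restricted to the ball of radius $\rho/8$ about $\mathbf j$.

The groups do not touch in this ball, so $H_c\Psi$ vanishes except at its boundary. Inside the ball, $\mathsf P\Psi=\Omega+O(e^{-\rho/4})$. The claim follows from the kernel bounds of step 2 and the identity

$$A\mathsf P\Psi=(\mathsf P-H_{\mathsf{PQ}}H_{\mathsf{QQ}}^{-1}\mathsf Q)H_c\Psi .$$

Since $A$ is real and symmetric,

$$\langle\Omega F,A\Omega F\rangle=-\frac12\sum_{\mathbf j,\mathbf j'}A(\mathbf j,\mathbf j')\Omega(\mathbf j)\Omega(\mathbf j')|F(\mathbf j)-F(\mathbf j')|^2+\sum_{\mathbf j}\Omega R|F|^2. \tag{S4}$$

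Compare this with the same identity at $V=\infty$, which is the form (S1). The coefficients in the first sum change by at most $CV^{-1}e^{-2|\mathbf j-\mathbf j'|}$. Those in the second change by at most

$$C\min(V^{-1},e^{-\kappa\rho})\le CV^{-1/2}e^{-\kappa\rho/2}.$$

By (S2), the form changes by at most $CV^{-1/2}\mathcal D(F)$. Thus, for $V\ge V_0$,

$$C^{-1}\mathcal D(F)\le\langle\Omega F,A\Omega F\rangle\le C\mathcal D(F). \tag{S5}$$

With (S3), this proves $H=H_c+(U_c-U)D\ge0$.

**5. Continuum limit.** We use Mosco convergence on varying Hilbert spaces [16]. It requires two properties of the nonnegative forms:

- Along every weakly convergent sequence, the lower limit of the energies is at least the energy of the limit.
- Every state in a form core is a strong limit of states with converging energies.

These imply strong convergence of the resolvents and of the unitary evolutions. If sequences of bounded norm and energy are also precompact, eigenvalues and eigenspaces converge.

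*Bounded sequences.* Let $\Psi_a$ have bounded norm and bounded $\langle h_a\rangle$, and write $\Psi_{\mathsf P}=\Omega F$. Then $\mathcal D(F)=O(a^2)$ and $\langle D\rangle=O(a)$. Call $x_i=x_{i+1}$ a wall of the ordered region, and call an intersection of two walls a corner.

Away from corners, $\mathcal D$ is the usual finite-difference Dirichlet form on a space or half-space. Along a subsequence, the rescaled $F$ therefore converges locally in $L^2$ to some $\Phi\in H^1$. Its difference quotients converge weakly, and its wall values converge locally to the traces of $\Phi$. A configuration on a single wall has one pair and $\Omega\to\chi_0$. Hence

$$\liminf\frac{\langle D\rangle}{a\chi_0^2}\ge N!\sum_i\int_{x_i=x_{i+1}}|\Phi|^2\,d^{N-1}x=\Big\langle\int b^{\dagger2}b^2\Big\rangle_\Phi. \tag{S6}$$

*Trial states.* Let $\Theta$ be smooth and compactly supported on the closed ordered region, and let it vanish near the corners. Such functions form a core for the form of $H_B$, because corners have codimension two and can be removed by logarithmic cutoffs. Define $\Theta_a$ by

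$$\mathsf P\Theta_a=(N!\,a^N)^{1/2}\,\Omega(\mathbf j)\Theta(a\mathbf j),\qquad \mathsf Q\Theta_a=-H_{\mathsf{QQ}}^{-1}H_{\mathsf{QP}}\mathsf P\Theta_a .$$

Near the support of $\Theta$, at most two atoms are close. Apart from normalization, $\Theta_a$ there equals $\Theta(a\mathbf j)$ times the product state of step 4, plus $O(a)$. It decays exponentially away from the support.

The $\mathsf Q$ part of that product state is confined near a wall and contains no on-site pair. Hence $\|\mathsf Q\Theta_a\|^2=O(a)$, and $\mathsf Q\Theta_a$ contributes only $O(a^2)$ to $\langle D\rangle$. So $\Theta_a\to\Theta$, and equality holds in (S6) for this sequence.

*Kinetic energy.* We have $\langle\Theta_a,H_c\Psi_a\rangle=\langle\mathsf P\Theta_a,A\mathsf P\Psi_a\rangle$, to which we apply the polarized form of (S4). There are three contributions.

- The $R$ term is exponentially small, since $\rho\ge{\rm const}/a$ on the support of $\Theta$.
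- Configurations within $r$ sites of a wall contribute $O(a^2\sqrt{ra})$, by Cauchy-Schwarz and (S2).
- Elsewhere $A\Omega\Omega$ equals a translation-invariant kernel up to $O(e^{-r/2}e^{-|\mathbf j-\mathbf j'|})$, because about $r$ steps are needed to reach a wall.

The translation-invariant kernel is that of free atoms. Its symbol is

$$\sum_i\Big(J-\frac{4\lambda^2}{2V}\Big)k_i^2+O(k^4)=J_*|\mathbf k|^2+O(k^4).$$

Letting $a\to0$ and then $r\to\infty$ gives

$$\frac{\langle\Theta_a,H_c\Psi_a\rangle}{J_*a^2}\to\langle\nabla\Theta,\nabla\Phi\rangle. \tag{S7}$$

Taking $\Psi_a=\Theta_a$ proves the second Mosco property. For the first, positivity gives

$$\langle\Psi_a,H_c\Psi_a\rangle\ge2{\rm Re}\langle\Theta_a,H_c\Psi_a\rangle-\langle\Theta_a,H_c\Theta_a\rangle .$$

Use (S7), let $\Theta\to\Phi$ in $H^1$, and add $c$ times (S6). The trap energy is lower semicontinuous and converges on the trial states. This proves (a).

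*Observables.* The density in (b) is a bounded multiplication operator, so its matrix elements converge. For pairs, the vector $(a^{-1/2}d_j\Psi_a)_j$ has squared norm $\langle D\rangle/a=O(1)$. By convergence of the traces, it tends weakly to $\chi_0b(x)^2\Phi$. Pairing it with the strongly convergent vector $(a^{1/2}\bar f(aj)\Psi'_a)_j$ gives (b).

*Spectrum.* The discrete trace inequality and $\mathcal D(F)=O(a^2)$ bound the weight of $F$ within $r$ sites of a wall by $O(ra)$. The function $H_{\mathsf{QP}}\Omega$ decays exponentially away from the walls. Therefore $\|H_{\mathsf{QP}}\Psi_{\mathsf P}\|^2=O(a)$, and (S3) gives $\Psi_{\mathsf Q}\to0$. A trap or a ring prevents escape to infinity, so bounded-energy sequences are precompact.

On a ring the whole argument applies with cyclically defined gaps. Moving an atom across the seam gives the sign $(-1)^{N-1}$, which is $+1$ for odd $N$. This proves (c). ∎

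*Proof of Theorem 3*: We use the coherent-state method of Ref. [17].

**1. The classical field.** Let $u_s$ be the smooth global solution of

$$i\partial_tu=-u''+2|u|^2u,\qquad u(0)=\phi_s/\sqrt n .$$

It does not depend on $n$. Put $U_s=\frac12[s_R(1+T_p)+is_L(1-T_p)]$. Using $T_p'=(1-T_p^2)/\sqrt2$, one checks that $e^{-2it}U_s$ solves the same equation. It is a gray soliton of Tsuzuki [18].

The function $\tilde u=\beta e^{-2i\beta^2t}U_s$, with $\beta=\beta(x/\ell)$, solves the equation exactly on the plateau. On the slopes, its residual and the derivative of the residual are $O(1/\ell)$. Since $\tilde u$ is uniformly bounded in $W^{1,\infty}$, the error $y=\|u_s-\tilde u\|_{H^1}$ obeys

$$\dot y\le C(y+y^3+\ell^{-1/2}),\qquad y(0)=O(e^{-\sqrt2w}).$$

For large $\ell$ and $w$, this gives $y\le C(\ell^{-1/2}+e^{-\sqrt2w})$ on bounded time intervals.

**2. Quantum fluctuations.** Put $\phi=\sqrt n\,u_s(t)$, and let $\mathcal W(\phi)$ be the displacement operator. Up to a phase, write

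$$\Phi_s(t)=e^{-iH_Bt}|s\rangle=\mathcal W(\phi)\,\Xi(t).$$

Then $\Xi(0)$ is the vacuum, and $\Xi$ evolves under

$$\mathcal L=\mathcal T+\mathcal V+c\int\big[4|\phi|^2b^\dagger b+(\phi^2b^{\dagger2}+2\phi\,b^{\dagger2}b+{\rm h.c.})\big].$$

Here $\mathcal T=\int\partial_xb^\dagger\partial_xb$ and $\mathcal V=c\int b^{\dagger2}b^2$. With $\mathcal N=\int b^\dagger b$, normalized states satisfy

$$
\begin{aligned}
\Big|\Big\langle\Xi',\int fb^2\,\Xi\Big\rangle\Big|^2&\le\langle\mathcal T+\mathcal N\rangle_\Xi\Big(\|f\|_\infty^2\langle\mathcal N\rangle_{\Xi'}+\tfrac12\|f\|_2^2\Big),\\
\Big|c\Big\langle\int f\,b^{\dagger2}b\Big\rangle\Big|^2&\le c\|f\|_\infty^2\langle\mathcal V\rangle\langle\mathcal N\rangle .
\end{aligned}\tag{S8}
$$

Both are Cauchy-Schwarz inequalities. For the first, insert $\Lambda^{-1}\Lambda$ between the two fields, with $\Lambda=(1-\partial_x^2)^{1/2}$, and use ${\rm Tr}(f\Lambda^{-2}\bar f)=\|f\|_2^2/2$.

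The function $\sqrt c\,\phi=u_s$ is independent of $n$. By (S8), there is therefore an $n$-independent $C$ such that

$$\mathcal G=\langle\mathcal L+C(\mathcal N+1)\rangle\ge\tfrac12\langle\mathcal T+\mathcal V+\mathcal N+1\rangle .$$

Every term of $\dot{\mathcal G}=\langle\partial_t\mathcal L+iC[\mathcal L,\mathcal N]\rangle$ is bounded by (S8) or by a multiple of $\langle\mathcal N\rangle$. Hence $|\dot{\mathcal G}|\le C'\mathcal G$, and $\langle\mathcal T+\mathcal N\rangle_\Xi=O(1)$ uniformly in $n$.

**3. Observables.** The vector $\Xi'=\mathcal W(\phi)^\dagger\Phi_{s'}$ has $\langle\mathcal N\rangle=O(n)$. Shifting $b\to b+\phi$ and using (S8) gives

$$\Big\langle\Phi_{s'},\int fb^2\,\Phi_s\Big\rangle=n\langle\Phi_{s'},\Phi_s\rangle\int fu_s^2+O(\sqrt n).$$

The same holds for the density, with $|u_s|^2$ in place of $u_s^2$. The overlaps are conserved, and they are exponentially small for $s\ne s'$. This proves Eq. (8).

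Finally, let $O=n^{-1}\int fb^\dagger b$ with $f$ real. Then

$$e^{iO}\mathcal W(\phi)\Xi=\mathcal W(e^{if/n}\phi)\,e^{iO}\Xi .$$

Since $\langle\mathcal N\rangle_\Xi=O(1)$ and $\|(e^{if/n}-1)\phi\|_2\to0$, the composition law for displacements shows that this vector differs from $e^{i\int f|u_s|^2}\Phi_s$ by $o(1)$ in norm. The characteristic functional of the density thus tends to $\sum_s|A_s|^2e^{i\int f|u_s|^2}$. This is the statement about single measurements. ∎

*Proof of Theorem 4*: Let the ground-state rapidities fill $[-q,q]$. Define the dressing of a function $f$ by

$$f^{\rm dr}(k)=f(k)+\int_{-q}^q\mathcal K(k-k')f^{\rm dr}(k')\,dk',\qquad \mathcal K(k)=\frac{c}{\pi(c^2+k^2)} .$$

The kernel is positive with norm below one, so dressing preserves positivity. Put

$$Z=1^{\rm dr},\qquad Y=k^{\rm dr},\qquad \varepsilon=(k^2-\mu)^{\rm dr},\qquad S(k)=\int_0^kZ .$$

The Bethe solution [12,19] has $\varepsilon(\pm q)=0$, $S(q)=\pi n$ and $K=Z(q)^2$. A hole at $k\in(-q,q)$ has $E=-\varepsilon(k)$ and $P=\pi n-S(k)$.

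Let $r(k)>0$ be the dressing of $\mathcal K(k-q)+\mathcal K(k+q)$. Differentiating the integral equations gives

$$\varepsilon'=2Y,\qquad \partial_\mu\varepsilon=-Z,\qquad \partial_qZ=Z(q)\,r,\qquad Y'=Z-Y(q)\,r .$$

Dressing is a symmetric operation, so $\int_{-q}^qr=2[Z(q)-1]$. Integrating the last two identities then yields $dn/dq=K/\pi$ and $Y(q)=\pi n/\sqrt K$. It follows that

$$n\,\partial_nZ=\frac{\pi n}{\sqrt K}\,r=(S-Y)',\qquad\text{hence}\qquad n\,\partial_nS=S-Y .$$

We also have $v=2Y/Z$ and

$$\partial_\mu E|_P=Z-v\,(\pi-\partial_nS)\,\partial_\mu n .$$

Equations (10) are therefore solved by

$$N_d=-Z(k),\qquad \delta=\pi-\frac{S(k)-Y(k)}n .$$

This solution is unique where $v^2\ne v_s^2$. By analyticity, any exceptional values of $k$ are isolated and are covered by continuity.

We obtain

$$\delta'(k)=-\frac{\pi r(k)}{\sqrt K}<0,\qquad \delta(q)=\frac\pi{\sqrt K},\qquad \delta(-k)=2\pi-\delta(k).$$

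Since $P$ decreases with $k$, this gives the stated range and monotonicity. The values $\delta=\pi/2$ and $3\pi/2$ are attained inside the branch exactly when $K>4$, at two points $\pm k_*$ with $k_*>0$.

The functions $\varepsilon$ and $Z$ are even, and $Y$ is odd. Moreover $Y(k_*)>0$, because the kernel $\mathcal K(k-k')-\mathcal K(k+k')$ is positive for $k,k'>0$. The two solitons thus have equal $E$ and $N_d$ and opposite nonzero velocities. ∎

## References

[1] Y. Xu, L. Mao, B. Wu, and C. Zhang, Phys. Rev. Lett. **113**, 130404 (2014).

[2] X.-J. Liu, Phys. Rev. A **91**, 023610 (2015).

[3] A. Muñoz Mateo and X. Yu, arXiv:2110.03972.

[4] P. Zou, J. Brand, X.-J. Liu, and H. Hu, Phys. Rev. Lett. **117**, 225302 (2016).

[5] D. K. Efimkin and V. Galitski, Phys. Rev. A **91**, 023616 (2015).

[6] D. A. Takahashi, arXiv:1509.04242.

[7] L. Fidkowski, R. M. Lutchyn, C. Nayak, and M. P. A. Fisher, Phys. Rev. B **84**, 195436 (2011); J. Ruhman, E. Berg, and E. Altman, Phys. Rev. Lett. **114**, 100401 (2015); X. Yin, T.-L. Ho, and X. Cui, arXiv:1711.08765.

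[8] M. D. Girardeau and E. M. Wright, arXiv:0712.0355.

[9] T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).

[10] M. D. Girardeau and A. Minguzzi, Phys. Rev. Lett. **96**, 080404 (2006).

[11] C. Zhang, S. Tewari, R. M. Lutchyn, and S. Das Sarma, Phys. Rev. Lett. **101**, 160401 (2008); R. A. Williams *et al.*, Phys. Rev. Lett. **111**, 095301 (2013).

[12] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

[13] A. Yu. Kitaev, Phys.-Usp. **44**, 131 (2001).

[14] S. S. Shamailov and J. Brand, arXiv:1805.07856.

[15] M. Schecter, D. M. Gangardt, and A. Kamenev, Ann. Phys. **327**, 639 (2012).

[16] K. Kuwae and T. Shioya, Commun. Anal. Geom. **11**, 599 (2003).

[17] K. Hepp, Commun. Math. Phys. **35**, 265 (1974); I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009); Z. Ammari and S. Breteaux, Asymptot. Anal. **76**, 123 (2012).

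[18] T. Tsuzuki, J. Low Temp. Phys. **4**, 441 (1971).

[19] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).
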